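# Ehrenfeucht's lemma is a choice principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Gitman and Hamkins proved that Ehrenfeucht's lemma holds in models of $V=\mathrm{HOD}$ and fails after adding a Cohen real. We show that it holds in a model of ZF exactly when the model has a definable choice function for finite sets. In particular, the lemma is first-order expressible, and it follows from the existence of a definable linear order of the universe. This gives a chain of implications from $V=\mathrm{HOD}$ through the Leibniz–Mycielski axiom and definable linear orderability to Ehrenfeucht's lemma. We prove that all three implications are strict over ZFC, confirming a conjecture of Enayat. The Leibniz–Mycielski axiom is consistent with ZFC even when no well-order of the universe is definable from parameters.

## 1. Introduction

A structure satisfies *Ehrenfeucht's lemma*, EL, if an element $b$ definable from an element $a\neq b$ never has the same type as $a$. Ehrenfeucht [Eh] showed that all models of Peano arithmetic do. Fuchs, Gitman and Hamkins [FGH] took up the matter for set theory. Their main theorem establishes the lemma for ordinal-definable elements, hence under $V=\mathrm{HOD}$, and refutes it in Cohen extensions. They asked whether EL implies $V=\mathrm{HOD}$.

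They also asked about two further principles. The *Leibniz–Mycielski axiom* LM says that distinct sets have distinct types over the ordinals (see [En1] and [FGH, Theorem 3.7]). We write LO for the existence of a definable linear order of the universe. Here and below, *definable* means definable without parameters. As recorded in [FGH], Enayat conjectured that neither implication in $V=\mathrm{HOD}\Rightarrow\mathrm{LM}\Rightarrow\mathrm{LO}$ reverses.

We determine exactly when the lemma holds, and we separate all of these principles.

**Theorem 1.1.**

1. *A model of ZF satisfies Ehrenfeucht's lemma if and only if it has a definable choice function on its nonempty finite sets. Consequently*
$$V=\mathrm{HOD}\ \Longrightarrow\ \mathrm{LM}\ \Longrightarrow\ \mathrm{LO}\ \Longrightarrow\ \mathrm{EL}.$$
2. *If ZF is consistent, none of these implications reverses over ZFC. Specifically, there are models of ZFC in which, respectively:*
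   - *(a) LM holds, but no well-order of the universe is definable, even from parameters;*
   - *(b) LO holds, but LM fails;*
   - *(c) EL holds, but LO fails.*

These claims are Theorems 2.1, 4.3, 6.3 and 6.4. They answer Questions 2.6 and 3.8 of [FGH]. Its Questions 2.4 and 4.12 are answered in Section 2. We use the numbering of the arXiv version.

The axiom of choice is the main difficulty in part 2. Solovay showed that ZF + LM + ¬AC is consistent (see [En1]). Every completion of ZF + LM has a model whose elements all have different types (see [En2]), so this already separates EL from $V=\mathrm{HOD}$ over ZF. The choiceless, set-sized analogues of (a), (b) and (c) are classical results of Halpern–Lévy, Mostowski and Läuchli (see [J1]).

With choice, the closest result we know is an announcement by Holy, Palmer and Schilhan [HPS]. They obtain a model of Gödel–Bernays set theory with set choice which has a class linear order of the universe but no class well-order. Part (a) gives this with a definable linear order, and with the stronger principle LM. Models with countable ordinal-definable sets having no ordinal-definable members were built by Kanovei and Lyubetsky [KL]. Our models also contain definable orbits without definable members, but they are obtained by a different coding.

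Section 3 develops that coding, and Section 4 uses it to prove (a). Section 5 proves a splitting lemma for finite covers, which Section 6 uses for (b) and (c).

Two sets are *ordinal discernible* if some OD set contains exactly one of them. By reflection, this means that their types over the ordinals differ. For such sets, put $x\prec y$ if the OD-least set containing exactly one of them contains $x$. This definable lexicographic relation linearly orders any class of pairwise ordinal discernible sets. In particular, LM implies LO. Note also that an ordinal parameter can be removed from the definition of a linear order of the universe, or of a choice function on the finite sets, by taking the least parameter that works.

## 2. Ehrenfeucht's lemma and finite choice

We begin with the characterization. Finiteness is understood in the sense of the model.

**Theorem 2.1.** *For $M\models\mathrm{ZF}$ the following are equivalent.*

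1. *Ehrenfeucht's lemma holds in $M$.*
2. *Distinct inter-definable elements of $M$ are ordinal discernible.*
3. *$M$ has a definable choice function on its nonempty finite sets.*
4. *For every definable $f:M\to M$ there is a definable $c:M\to 3$ with $c(x)\ne c(f(x))$ whenever $x\neq f(x)$.*

The passage to enumerations in $2\Rightarrow3$ is taken from [FGH, Theorem 4.10]. The implication $3\Rightarrow4$ is a definable form of the three-set lemma [Ka], whose relation to finite choice goes back to [MW, W].

*Proof.* The implication $1\Rightarrow2$ is immediate. So is $4\Rightarrow1$, since a set definable from $a$ has the form $f(a)$ for a definable $f$.

$2\Rightarrow3$. Let $x$ be nonempty and finite in $M$. Let $e\ne e'$ be bijections from $|x|$ to $x$, and put $\pi=e^{-1}\circ e'$. The pairs $(e,\pi)$ and $(e\circ\pi,\pi)$ are distinct and inter-definable, hence ordinal discernible. Since $\pi$ is OD, the enumerations $e$ and $e'$ are ordinal discernible. Thus $\prec$ linearly orders the finite set of enumerations of $x$. Choose the first value of the least one.

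$3\Rightarrow4$. Let $F$ be the choice function, and work in $M$. Suppose first that the forward orbit of $x$ ends in a cycle $C$, possibly of length one. Let $k$ be least with $f^k(x)=F(C)$. Put $c(x)=2$ if $k=0$, and otherwise $c(x)=k\bmod 2$. If $k>0$, applying $f$ lowers $k$ by one and changes the color. If $k=0$ and $f(x)\neq x$, then $f(x)$ has color $0$ or $1$.

On the remaining points, put $x\sim y$ if $f^m(x)=f^n(y)$ for some $m,n$ of the same parity. This is an equivalence relation with $x\sim f^2(x)$ and $x\not\sim f(x)$. Let $[x]$ be the set of elements of least rank in the class of $x$. The pair $\{[x],[f(x)]\}$ is unchanged when $x$ is replaced by $f(x)$. Put $c(x)=0$ if $F$ chooses $[x]$ from this pair, and $c(x)=1$ otherwise. ∎

Statement 3 is expressed by the sentence saying that $\prec$ linearly orders the enumerations of each finite set. So EL is first-order expressible. A definable linear order gives statement 3, which completes Theorem 1.1(1). Statement 2 shows that every model in which EL fails has an inter-definable counterexample with the same type over the ordinals, as was found in the Cohen extension in [FGH].

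The conclusion of the lemma always holds when $b$ has lower rank than $a$ [FGH, Theorem 2.3]. Question 2.4 of that paper asks about higher rank.

**Theorem 2.2.** *If ZF is consistent, some model of ZFC has elements $a,b$ of the same type such that $b$ is definable from $a$ and has higher rank.*

*Proof.* Write $c^-=c\setminus\{\min c\}$. We use two properties of Mathias forcing [Ma]: every sentence is decided by an extension with the same stem, and every infinite subset of a generic real is generic.

Given finitely many formulas $\varphi$, choose a condition $(\emptyset,S)$ deciding all the sentences $\varphi(\dot c)$, and a generic $c\subseteq S$. Then $c^-$ is generic below the same condition and generates the same extension. So $c$ and $c^-$ agree there on these formulas.

By compactness, some model of ZFC has an infinite $c\subseteq\omega$ with the same type as $c^-$. Take $a=(c,\omega\cdot2+\min c)$ and $b=(c^-,\omega\cdot2+\min c^-)$. ∎

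Question 4.12 of [FGH] asks whether the internal algebraic form of the lemma holds on the internally ordinal-algebraic sets, provided that these are all OD. It need not. By compactness, some model of $V=L$ has natural numbers $m<n$ of the same type, and $m$ belongs to the internally finite set $n$.

## 3. Making an orbit definable

We shall make the orbit of a generic filter under a group definable, while retaining the symmetry between its members. We force over a countable model of ZFC + $V=L$, called $L$. All cardinal successors are computed in $L$. As usual, $\mathrm{Fn}(I,2,\kappa)$ consists of the partial functions from $I$ to $2$ of size less than $\kappa$.

For regular $\kappa$ and $Z\subseteq2^\kappa$, let $Q(Z)$ be the almost disjoint forcing of Jensen and Solovay [JS]. Its conditions are pairs $(s,F)$, where $s\subseteq 2^{<\kappa}$ and $F\subseteq Z$ have size less than $\kappa$. We put $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and no element of $s'\setminus s$ is an initial segment of a member of $F$.

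This forcing is ${<}\kappa$-closed, and conditions with the same $s$ are compatible. Let $d$ be the union of the first coordinates of the generic filter. By density, for $u\in2^\kappa$ in the ground model,
$$u\in Z\iff \{\beta:u{\restriction}\beta\in d\}\text{ is bounded in }\kappa. \tag{1}$$

**Definition 3.1.** Let $\kappa$ be regular, let $\Gamma$ be a group of size $\kappa$ or $\kappa^+$, and put $\theta=|\Gamma|^+$. A *block at $\kappa$* is a ${<}\kappa$-support iteration $\langle P_\alpha:\alpha\le\theta\rangle$ of ${<}\kappa$-closed forcing with the following properties.

1. $P_1=\mathrm{Fn}(\Gamma\times\kappa,2,\kappa)$. It adds a set $X=\{g_\gamma:\gamma\in\Gamma\}\subseteq2^\kappa$. The group acts by $(\gamma p)(\gamma\delta,\xi)=p(\delta,\xi)$, so $\gamma\dot g_\delta=\dot g_{\gamma\delta}$.
2. Each later iterand has an *invariant* name, meaning a name $\dot z$ with $\Vdash\gamma\dot z=\dot z$ for all $\gamma$. The action therefore extends along the iteration by $(\gamma p)(\alpha)=\gamma(p(\alpha))$. The generic filter for each later iterand has an invariant name.
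3. $P=P_\theta$ is $\kappa^+$-c.c. and has size at most $\theta$, equivalent conditions being identified.
4. For every $p\in P$, the iterand is $Q(Z_p)$ at unboundedly many stages, where $Z_p=\{g_\gamma:\gamma p\in G\}$. We call these *covering stages*.

The set $Z_p$ has the invariant name $\{(\dot g_\gamma,\gamma p):\gamma\in\Gamma\}$. By the chain condition, every name for a subset of $\kappa$ or a relation on $X$ is equivalent to a $P_\alpha$-name for some $\alpha<\theta$.

Given a generic $G$, let $\mathcal O=\{\gamma G:\gamma\in\Gamma\}$. Let $D$ consist of the pairs $(\alpha,t)$ such that $t$ lies in the set $d_\alpha$ added at a covering stage $\alpha$. All members of $\mathcal O$ give the same $D$. Call $u\in2^\kappa$ *locally constructible* if its proper initial segments lie in $L$.

**Lemma 3.2.** *Let $N\supseteq L[G]$ be a model of ZFC with the same ordinals, whose locally constructible elements of $2^\kappa$ all lie in $L[G]$. Then $X$, $\mathcal O$ and the bijection $g_\gamma\mapsto\gamma^{-1}G$ are uniformly definable in $N$ from $D$ and the block.*

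*Proof.* Each locally constructible $u\in2^\kappa\cap N$ appears before stage $\theta$. By (1), the set $Z_p$ therefore consists of exactly those locally constructible $u$ which have boundedly many initial segments in $d_\alpha$ at every covering stage $\alpha$ for $p$. Now $X=Z_{\mathbb 1}$, where $\mathbb 1$ is the trivial condition, and $\gamma^{-1}G=\{p:g_\gamma\in Z_p\}$. ∎

It remains to make $D$ definable. We do so for a class of blocks at once. Put $\kappa_0=\omega$, and for $i>0$ put
$$\nu_i=\sup_{j<i}\kappa_j^{++},\qquad\kappa_i=\nu_i^{++}.$$
Fix a definable class $E$ of even ordinals and a definable sequence of blocks $P^i$ at $\kappa_i$, for $i\in E$. Their associated objects are written $\Gamma^i,X^i,\mathcal O^i,D^i$. For odd $i$ let $P^i=2^{<\kappa_i}$, adding a function $h_i:\kappa_i\to2$. For all other $i$ let $P^i$ be trivial.

Let $\mathbb P$ be the product of the $P^i$ with arbitrary set supports. In the rest of this section $G$ is $\mathbb P$-generic, with factors $G^i$.

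For $i>0$ we have $|\mathbb P^{<i}|\le\nu_i^+<\kappa_i$, while $\mathbb P^{\ge i}$ is ${<}\kappa_i$-closed. Easton's analysis of such products [J2, Chapter 15] gives the forcing theorem, and gives ZFC in $L[G]$ with $G$ as a predicate. It also shows that each $\kappa_i$ remains regular, and that $\mathbb P^{>i}$ adds no subsets of $\kappa_i^{++}$ to $L$ or to $L[G^{\le i}]$. Moreover,
$$\text{every locally constructible }u\in2^{\kappa_i}\cap L[G]\text{ lies in }L[G^i]. \tag{2}$$
Indeed, $u\in L[G^i][G^{<i}]$, and over $L[G^i]$ a single condition in $G^{<i}$ decides unboundedly many initial segments of $u$.

**Lemma 3.3.** *Suppose that $\langle S_i:0<i<\lambda\rangle\in L[G]$, where $S_i\subseteq G^i$ and $|S_i|<\kappa_i$. Then some $p\in G$ has $p(i)$ below every member of $S_i$, for all $0<i<\lambda$.*

*Proof.* We may assume the $S_i$ nonempty. Take names $\dot s_{i,\xi}$, for $\xi<\nu_i^+$, enumerating them. Start with any condition forcing $\dot s_{i,\xi}\in\dot G^i$ for all $i,\xi$. We extend it in steps $0<i<\lambda$, changing only coordinates $\ge i$ at step $i$.

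At that step, run through all pairs $(r,\xi)$ with $\xi<\nu_i^+$ and $r\in\mathbb P^{<i}$ below the current lower part. If the upper part can be extended to some $t$ such that $(r,t)$ decides $\dot s_{i,\xi}$, do so, and then extend $t(i)$ below the decided value. There are fewer than $\kappa_i$ pairs, so closure permits this. By density in $\mathbb P^{<i}$, the resulting condition forces that its own $i$th coordinate lies below every $\dot s_{i,\xi}$.

Coordinate $k$ changes only at steps $i\le k<\kappa_k$, so lower bounds exist at limit steps. The conditions so obtained are dense below the initial one, and the lemma follows. ∎

A *finite modification* of $G$ is obtained by replacing finitely many $G^i$, for $i\in E$, by other members of $\mathcal O^i$. It is again generic. Put $\vec G_\lambda=\langle G^i:i\in E\cap\lambda\rangle$, and let $\mathcal X_\lambda$ be the set of finite modifications of this sequence. Let
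$$J=\{p\in\mathbb P: p(i)\in G^i\text{ for all but finitely many }i\in E\}.$$
Using the canonical well-order of $L$, code $J$ and $\langle D^i:i\in E\rangle$ by a class $C$ of ordinals. Finite modifications do not change $C$.

We now record $C$ by keeping some of the $h_i$ and discarding the others. As in McAloon's method [Mc], the coding also records itself. Using Gödel pairing, define a class $B$ of odd ordinals by recursion:
$$4\xi+1\in B\iff\xi\in C,$$
$$4\langle j,\xi\rangle+3\in B\iff j\in B,\ \xi<\kappa_j\text{ and }h_j(\xi)=1.$$
Our final model is
$$M=\bigcup_\lambda L\bigl[\langle G^i:i\in(E\cup B)\cap\lambda\rangle\bigr].$$
It is the relative constructible universe of a class of ordinals definable from $G$, so it satisfies ZFC. Finite modifications do not change $M$.

**Lemma 3.4.**

1. *In $M$, the sets $\mathcal X_\lambda$, $X^i$ and $\mathcal O^i$, and the bijections of Lemma 3.2, are OD.*
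2. *Every set in $M$ has the form $\Phi(\vec G_\lambda)$ for some $\lambda$ and some function $\Phi$ on $\mathcal X_\lambda$ which is OD in $M$.*
3. *Let $i\in E$. Suppose that a relation $Y$ on $X^i$ is ordinal definable in $M$ from $\vec G_\lambda$ with its $i$th coordinate omitted. Then $Y=\bigcup_{r\in G^{<i}}Y_r$, where each $Y_r$ has an invariant $P^i$-name in $L$. If $Y$ is an equivalence relation, these can be taken to be names for equivalence relations.*

*Proof.* We first claim that an odd $i$ belongs to $B$ exactly when $M$ has a nonconstructible, locally constructible element of $2^{\kappa_i}$. If $i\in B$, then $h_i$ is one. If $i\notin B$, the recursion never consults $h_i$, so $M\subseteq L[G^{\neq i}]$. By (2), any locally constructible element of $2^{\kappa_i}\cap M$ then lies in $L[G^i]\cap L[G^{\ne i}]=L$.

Thus $B$, $C$ and $\langle h_i:i\in B\rangle$ are definable in $M$. Statement 2 follows, once we know that $\mathcal X_\lambda$ is OD. By (2) and Lemma 3.2, the sets $X^i$ and $\mathcal O^i$ and their bijections are uniformly definable from $i$.

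Now $\mathcal X_\lambda$ is the set of $K\in\prod_{i\in E\cap\lambda}\mathcal O^i$ such that every $p\in J\cap\mathbb P^{<\lambda}$ has $p(i)\in K^i$ for all but finitely many $i\in E\cap\lambda$. Certainly its members have this property. Conversely, suppose $K^i\ne G^i$ for infinitely many $i>0$. Choose $p_i\in G^i\setminus K^i$ at these coordinates. Lemma 3.3 gives $p\in G$ with $p(i)\le p_i$ at all of them, and $p{\restriction}\lambda$ violates the property. This proves 1 and 2.

For 3, the definition of $Y$ gives a $\mathbb P$-name $\dot Y$ invariant under $\Gamma^i$. If $Y$ is an equivalence relation, arrange that $\dot Y$ is forced to be one, by using equality whenever the definition fails to give one. For $r\in G^{<i}$ put
$$\dot Y_r=\{(\dot g_{\vec\gamma},q):q\in P^i\text{ and }(r,q,t)\Vdash\dot g_{\vec\gamma}\in\dot Y\text{ for some }t\in G^{>i}\},$$
where $\dot g_{\vec\gamma}$ names the tuple indexed by $\vec\gamma$. This name is coded by a subset of $\kappa_i^{++}$ in $L[G^{>i}]$, so it belongs to $L$. It is invariant, and $Y$ is the union of the values of these names. Since $G^{>i}$ is a filter, $\dot Y_r$ names an equivalence relation if $\dot Y$ does. ∎

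## 4. The Leibniz–Mycielski axiom versus global choice

In this section $E$ is the class of nonzero even ordinals. For $\kappa=\kappa_i$ with $i\in E$, take a group $\Gamma$ of size $\kappa^+$, so that $\theta=\kappa^{++}$. Besides the covering stages, we require a *labeling stage* for each invariant name for an equivalence relation $\sim$ on $X$. At that stage we force with
$$\mathrm{Fn}((X/{\sim})\times\kappa,2,\kappa),$$
which assigns distinct elements of $2^\kappa$ to the equivalence classes.

**Lemma 4.1.** *There is a block at $\kappa$ meeting these requirements.*

*Proof.* We first verify the chain condition for any iteration built from these iterands. Well-order $\Gamma$. Code a condition at a covering stage by $s$ together with the indices of the members of $F$. Code a condition at a labeling stage by a partial function on $\Gamma\times\kappa$, representing each class by its least index. Conditions at the first stage are their own codes. By closure, all codes lie in $L$.

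Call $p$ *flat* if $p{\restriction}\alpha$ decides the code of $p(\alpha)$ for every $\alpha$ in its support. Flat conditions are dense. Given $p_0$, use closure to choose $p_{n+1}\le p_n$ such that $p_{n+1}{\restriction}\alpha$ decides the code of $p_n(\alpha)$ throughout the support of $p_n$. Since $\kappa>\omega$, taking unions of the codes at each coordinate gives a flat lower bound.

Suppose that two flat conditions have compatible partial functions, or equal first components $s$, at each coordinate in their common support. Then the coordinatewise union of their codes gives a common extension. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma provides such a pair among any $\kappa^+$ flat conditions.

Thus the iteration is $\kappa^+$-c.c. By GCH and induction, each $P_\alpha$ has size at most $\theta$, and has at most $\theta$ names for relations on $X$ up to equivalence. The usual bookkeeping now meets all requirements in $\theta$ steps. ∎

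We use the $L$-least such block at each $\kappa_i$. The labels have the following effect.

**Lemma 4.2.** *Let $H$ be generic for this block, and let $\sim$ be the value of an invariant name for an equivalence relation on $X$. If $g_1\not\sim g_\delta$, then there is $p\in H$ such that $g_\gamma\not\sim g_\delta$ whenever $\gamma p\in H$.*

*Proof.* The labels of the classes of $g_1$ and $g_\delta$ differ at some $\xi$. Let $p\in H$ decide the $\xi$th bit of the former. The labeling has an invariant name, so $\gamma p$ forces that the label of the class of $g_\gamma$ has this same bit. ∎

**Theorem 4.3.** *The model $M$ satisfies ZFC + LM, and no well-order of $M$ is definable in $M$ from parameters.*

*Proof.* Let $x\ne y$ be in $M$. Write $x=\Phi(\vec G_\lambda)$ as in Lemma 3.4, and put $Y=\Phi^{-1}\{y\}$. We shall find an OD set containing $x$ but not $y$. We first deal with one coordinate at a time.

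*Claim.* For $K\in\mathcal X_\lambda\setminus Y$ and $i\in E\cap\lambda$, there is a set $S(K,i)\subseteq K^i$ of size at most $\nu_i^+$ with the following property: if $K'\in\mathcal X_\lambda$ agrees with $K$ off $i$ and $S(K,i)\subseteq (K')^i$, then $K'\notin Y$.

Replacing $G$ by a finite modification, we may assume in proving the claim that $K=\vec G_\lambda$. Let $K_\gamma$ result from $K$ by replacing $G^i$ with $\gamma^{-1}G^i$. Define a relation on $X^i$ by
$$g_\gamma\sim g_\delta\iff\Phi(K_\gamma)=\Phi(K_\delta).$$
It is ordinal definable from the other coordinates of $K$. By Lemma 3.4(3), it is a union of equivalence relations $\sim_r$, for $r\in G^{<i}$, each having an invariant name.

If no $K_\delta$ lies in $Y$, the claim is trivial. Otherwise fix such a $\delta$. Then $g_1\not\sim_r g_\delta$ for every $r$. Let $p_r\in G^i$ be given by Lemma 4.2. If every $p_r$ belongs to $\gamma^{-1}G^i$, then $g_\gamma\not\sim g_\delta$, and so $K_\gamma\notin Y$. Thus $\{p_r:r\in G^{<i}\}$ proves the claim.

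For $i\in E\cap\lambda$, let $S_i$ be the union of the sets $S(K,i)$ over all $K\in\mathcal X_\lambda\setminus Y$ which agree with $\vec G_\lambda$ at every coordinate $\ge i$. There are at most $\nu_i$ such $K$. Hence $S_i\subseteq G^i$ and $|S_i|<\kappa_i$. By Lemma 3.3, choose $p\in G$ with $p(i)$ below every member of $S_i$. Put
$$U=\{K\in\mathcal X_\lambda:p(i)\in K^i\text{ for all }i\in E\cap\lambda\}.$$
This set is OD in $M$ and contains $\vec G_\lambda$.

We show that no $K\in U$ lies in $Y$, by induction on the number of coordinates at which $K$ differs from $\vec G_\lambda$. If there are none, then $\Phi(K)=x\ne y$. Otherwise, let $i$ be the largest one, and obtain $K^*$ by resetting that coordinate to $G^i$. Then $K^*\in U$, so $K^*\notin Y$ by induction. Also $S(K^*,i)\subseteq S_i\subseteq K^i$. The claim gives $K\notin Y$.

Therefore the OD set $\Phi[U]$ contains $x$ and omits $y$. This proves LM.

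Suppose now that a well-order of $M$ is definable from a parameter. Then, for some $\lambda$, every set is ordinal definable from $\vec G_\lambda$. Take $i\in E$ above $\lambda$. Some condition $p$ forces, for a fixed $\xi$, that the element $g_1$ of $X^i$ is the $\xi$th set ordinal definable in $M$ from $\vec G_\lambda$. For each $\gamma\in\Gamma^i$, the condition $\gamma p$ forces the same about $g_\gamma$. The conditions $\gamma p$ are thus pairwise incompatible, and they differ only at coordinate $i$. Since $|\Gamma^i|=\kappa_i^+$, this contradicts the chain condition of $P^i$. ∎

By Theorem 2.1, every model elementarily equivalent to $M$ satisfies Ehrenfeucht's lemma.

## 5. Splitting finite covers

For the remaining separations we must preserve a set of indiscernibles while making choices from finite sets attached to it. This section supplies the necessary group theory, working in ZFC.

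Let $\mathfrak A$, with domain $A$, be one of two countable homogeneous structures. The first is $(\mathbb Q,<)$. The second, $\mathfrak B$, is the Fraïssé limit of the finite sets equipped with a distinguished enumeration of each of their subsets. Formally, for every $k$ there is a $k$-ary relation holding of exactly one enumeration of each $k$-element set. No coherence is imposed between the enumerations of different subsets.

Write $\mathcal G=\mathrm{Aut}(\mathfrak A)$, with the topology of pointwise convergence, and write $\mathcal G_F$ for the pointwise stabilizer of a finite set $F$. In both cases $\mathcal G$ is transitive, and every finite $F'\supseteq F$ has infinitely many copies over $F$ which are pairwise disjoint outside $F$.

**Lemma 5.1.** *The groups $\mathcal G_F$ and $\mathcal G_{F'}$ generate $\mathcal G_{F\cap F'}$. No $\mathcal G_F$ has a proper open subgroup of finite index.*

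*Proof.* For $\mathbb Q$ the first assertion is Mostowski's support lemma [J1, §4.5]. For $\mathfrak B$, let $F_0=F\cap F'$. Enumerate $F\setminus F_0$ and $F'\setminus F_0$ as $\bar a$ and $\bar b$, and let $H$ be the generated group. It suffices to show that $H$ moves $\bar a$ to every copy of $\bar a$ over $F_0$.

Suppose $\bar c=h\bar a$ with $h\in H$, and let $\bar c'$ be a copy disjoint from $\bar c$. Since enumerations can be prescribed independently, there is $\bar d$ such that both $\bar c\bar d$ and $\bar c'\bar d$ are isomorphic to $\bar a\bar b$ over $F_0$. An element of $h\mathcal G_Fh^{-1}$ sends $h\bar b$ to $\bar d$. Hence $H$ contains the stabilizer of $F_0\bar d$, which moves $\bar c$ to $\bar c'$. Every copy is reached from $\bar a$ in two such steps.

For the second assertion, an open subgroup of finite index in $\mathcal G_F$ contains an open normal subgroup of $\mathcal G_F$. The latter contains some $\mathcal G_{F'}$ with $F'\supseteq F$, and also a conjugate $\mathcal G_{F''}$ with $F'\cap F''=F$. So it is all of $\mathcal G_F$. ∎

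We use two results from structural Ramsey theory. First, the finite linearly ordered sets whose $k$-element subsets are colored from a fixed finite set, for each $k$, form a Ramsey class [AH, NR]. Second, the automorphism group of the Fraïssé limit of an ordered Ramsey class is *extremely amenable*: each of its continuous actions on a nonempty compact Hausdorff space has a fixed point [KPT]. These results apply to $\mathrm{Aut}(\mathbb Q,<)$, where the conclusion is due to Pestov. They also apply to $\mathrm{Aut}(\mathfrak B,<)$, where $(\mathfrak B,<)$ is the limit of the class obtained by adding an arbitrary linear order.

A *torsor* for a compact abelian group $W$ is a compact Hausdorff space on which $W$ acts continuously, freely and transitively. Integer combinations of its points with coefficient sum $1$ are well defined. A map is *affine* if it preserves them.

**Lemma 5.2.** *Every continuous affine action of $\mathcal G$ on a torsor $Y$ for a profinite abelian group $W$ has a fixed point.*

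*Proof.* Only $\mathfrak B$ requires an argument. We shall average over linear orders, using integer weights.

For each finite $F\subseteq A$ we construct an integer-valued function $m_F$ on the linear orders of $F$. These functions will have total mass $1$ and be invariant under isomorphisms. They will also be coherent: restricting orders to $F'\subseteq F$ pushes $m_F$ forward to $m_{F'}$.

The construction imitates Moore's filling argument for simplicial groups. Let $d_a$ be the linear map on weight functions induced by deleting $a$. Let $s_a$ be the map induced by inserting $a$ as the greatest element. Then $d_as_a$ is the identity, and $d_bs_a=s_ad_b$ for $b\ne a$.

Put $m_\emptyset=1$, and suppose that the weights on proper subsets of $F$ are given. Start with $\mu=0$. For each $a\in F$, in the distinguished enumeration, replace $\mu$ by
$$\mu+s_a\bigl(m_{F\setminus\{a\}}-d_a\mu\bigr).$$
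This achieves $d_a\mu=m_{F\setminus\{a\}}$. It preserves the corresponding equation for each earlier $b$, because $d_bm_{F\setminus\{a\}}=d_am_{F\setminus\{b\}}$. Let $m_F$ be the final $\mu$. The construction respects isomorphisms.

Now let $y\in Y$ be fixed by $\mathrm{Aut}(\mathfrak B,<)$. For every linear order $o$ of $F$, choose $g_o\in\mathcal G$ such that the translated order $g_o({<})$ agrees with $o$ on $F$. Put
$$y_F=\sum_o m_F(o)\,g_oy.$$
Given an open subgroup $W_0\le W$, compactness provides a finite $F_0$ such that $kz-z\in W_0$ for all $k\in\mathcal G_{F_0}$ and $z\in Y$. If $g({<})$ and $g'({<})$ agree on $F_0$, homogeneity gives $h\in\mathrm{Aut}(\mathfrak B,<)$ with $k=g'hg^{-1}\in\mathcal G_{F_0}$. Then $g'y=kgy$, so $g'y-gy\in W_0$.

By coherence, $y_F-y_{F_0}\in W_0$ for every $F\supseteq F_0$, whatever choices were made. Hence the net $(y_F)$ converges to a point independent of the choices. For $g\in\mathcal G$, the point $gy_F$ is a permissible choice of $y_{gF}$. So the limit is fixed. ∎

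The next proof begins with the Frattini reduction familiar from the theory of finite covers (see [Ev, EMI]).

**Lemma 5.3.** *Let $\pi:C\to A^n$ be a surjection with finite fibers. Let $\widetilde{\mathcal G}$ be a closed group of permutations of $A\sqcup C$ which preserves $A$, commutes with $\pi$, and induces exactly $\mathcal G$ on $A$. Then $\pi$ has a section $\sigma$ such that every element of $\mathcal G$ has a lift in $\widetilde{\mathcal G}$ preserving $\sigma$.*

*Proof.* The fibers of the restriction map $\widetilde{\mathcal G}\to\mathcal G$ are compact. By Zorn's lemma there is therefore a minimal closed subgroup $H$ mapping onto $\mathcal G$. Its kernel $N$ is profinite. By the open mapping theorem for Polish groups, $H/N\cong\mathcal G$ topologically. We show that $N$ is trivial.

The Sylow $p$-subgroups of $N$ are conjugate in $N$. So the normalizer in $H$ of any one of them maps onto $\mathcal G$, and equals $H$ by minimality. Thus $N$ is pronilpotent. It suffices to show that $N_{\rm ab}=N/N'$ is trivial, where $N'$ is the closed commutator subgroup.

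For finite $F\subseteq A$, put $C(F)=\pi^{-1}[F^n]$. Let $\Omega_F$ be the finite set of enumerations of $C(F)$, modulo the action of $N'$. Each $N_{\rm ab}$-orbit in $\Omega_F$ is a torsor for a finite quotient of $N_{\rm ab}$. Let $Y$ be the product of all these orbits, over all $F$. It is a torsor for the product $W$ of the corresponding quotients.

The group $H$ acts continuously and affinely on $Y$, permuting the factors. Its subgroup $N$ acts by translations, through a homomorphism $N_{\rm ab}\to W$. This homomorphism is injective, since $N'$ is closed and the pointwise stabilizers of the sets $C(F)$ form a neighborhood base of the identity in $N$.

Consequently $\mathcal G$ acts continuously and affinely on the torsor $Y/N_{\rm ab}$. By Lemma 5.2 it fixes the orbit of some $y\in Y$. The stabilizer of $y$ in $H$ is then a closed subgroup mapping onto $\mathcal G$, so it equals $H$. Since $N_{\rm ab}$ acts freely, it is trivial.

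Thus $H\cong\mathcal G$. The stabilizer of $\bar x\in A^n$ acts continuously on the finite fiber over $\bar x$, and hence trivially, by Lemma 5.1. For each orbit in $A^n$, choose a point in one fiber and translate it by $H$. This gives the required section. ∎

## 6. Linear orders versus finite choice

Fix either structure $\mathfrak A$ from Section 5, and a countable dense subgroup $\Gamma$ of its automorphism group. We take $E=\{0\}$ and build a single block at $\omega$, of length $\omega_1$. Now $G$ denotes its generic filter and $G_\alpha$ the restriction to $P_\alpha$.

Fix a point $a_0$ of $\mathfrak A$. For each point $a$, define the *atom*
$$x_a=\{g_\gamma:\gamma a_0=a\}.$$
Then $\gamma\dot x_a=\dot x_{\gamma a}$. From now on $A$ denotes the set of atoms, with the structure copied from $\mathfrak A$. This structure has an invariant name.

In $L[G_\alpha]$, call a set *invariant* if it is ordinal definable from $\mathcal O_\alpha=\{\gamma G_\alpha:\gamma\in\Gamma\}$. These are exactly the values of invariant names, and they remain invariant at later stages. Call a set *algebraic* at stage $\alpha$ if it belongs to a finite set ordinal definable in $L[G_\alpha]$ from $\mathcal O_\alpha$ and a finite tuple of atoms.

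Besides covering stages, we use two kinds of stages.

- **Labeling.** Given an invariant equivalence relation on $X$, let $W$ be the set of its classes which are not algebraic at the current stage. Force with $\mathrm{Fn}(W\times\omega,2,\omega)$.
- **Choosing.** Given an invariant function $R$ assigning to each $\bar x\in A^n$ a finite set of subsets of $X$, let $C$ consist of the pairs $(\bar x,e)$ with $e$ an enumeration of $R(\bar x)$. Call a section $\sigma$ of $C\to A^n$ *homogeneous* if, for all isomorphic finite tuples $\bar x,\bar y$ of atoms, the pairs $(\bar x,\sigma{\restriction}\bar x)$ and $(\bar y,\sigma{\restriction}\bar y)$ belong to the same invariant sets. Here $\sigma{\restriction}\bar x$ is the restriction to $n$-tuples from $\bar x$. Force with the finite partial sections that extend to a homogeneous section. If there is no homogeneous section, use trivial forcing.

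All iterands are countable and invariant. By CH we can arrange that every such equivalence relation or function, appearing at any stage, is treated at a later stage. The result is a block.

**Lemma 6.1.** *At every stage $\alpha\geq1$, isomorphic finite tuples of atoms belong to the same invariant sets. Homogeneous sections exist at every choosing stage.*

*Proof.* The first assertion is forced by $P_\alpha$ exactly when the following holds.

$(*)$ For every $p\in P_\alpha$ and every finite partial isomorphism $\varphi$ of $\mathfrak A$, some $\gamma\in\Gamma$ extends $\varphi$ and has $\gamma p$ compatible with $p$.

Indeed, $(*)$ prevents any condition from forcing that an invariant set separates $x_{\bar a}$ from $x_{\varphi\bar a}$. For the converse, let $\bar a$ enumerate the domain of $\varphi$, and apply the assertion to the invariant set $\{x_{\gamma\bar a}:\gamma p\in G_\alpha\}$, with $p\in G_\alpha$.

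We prove $(*)$ by induction. It holds for $P_1$, because infinitely many $\gamma$ extend $\varphi$, while only finitely many fail to move the support of $p$ off itself. Finite supports take care of limit stages.

At a successor stage with iterand $Q$, it suffices to prove the following in $L[G_\alpha]$.

$(\dagger)$ If $U\subseteq A^k\times Q$ is invariant, $(\bar x,q)\in U$ and $\bar y\cong\bar x$, then $(\bar y,q')\in U$ for some $q'$ compatible with $q$.

To deduce $(*)$ for a condition $(p,\dot q)$, take $p\in G_\alpha$ and apply $(\dagger)$ to
$$U=\{(x_{\gamma\bar a},(\gamma\dot q)^{G_\alpha}):\gamma p\in G_\alpha\}.$$

*Covering stages.* Write $q=(s,F)$. The set of $\bar z$ such that $(\bar z,(s,F'))\in U$ for some $F'$ is invariant. By induction it contains $\bar y$. Conditions with the same $s$ are compatible.

*Labeling stages.* We use a form of B. H. Neumann's separation argument. Suppose that $q$ mentions $m$ classes. Consider the conditions $q'$ which mention at most $m$ classes and have $(\bar y,q')\in U$. Let $\mathcal D$ be the family of the sets of classes that they mention. By induction, $\mathcal D$ is nonempty. If some member is disjoint from the set mentioned by $q$, we are done.

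Otherwise some finite set meets every member of $\mathcal D$. Let $\ell\geq1$ be the least size of such a set. There are at most $m^\ell$ such sets of size $\ell$: each can be built by repeatedly taking a member of $\mathcal D$ not yet met and choosing one of its elements. Their union is a nonempty finite subset of $W$, ordinal definable from $\mathcal O_\alpha$ and $\bar y$. This contradicts the definition of $W$.

*Choosing stages.* Let $\widetilde{\mathcal G}$ be the closed group of permutations of $A\sqcup C$ preserving all invariant finitary relations. We claim that every automorphism $g$ of the structure on $A$ lifts to $\widetilde{\mathcal G}$.

Enumerate a finite $F\subseteq A$ as $\bar z$, and enumerate $C(F)$ as $\bar c$. Some enumeration $\bar c'$ of $C(gF)$ makes $(g\bar z,\bar c')$ satisfy the same invariant relations as $(\bar z,\bar c)$. Otherwise, as there are only finitely many candidates, one invariant relation holding of $(\bar z,\bar c)$ would exclude them all. We may include in that relation the requirement that the second tuple enumerate the fibers over the first. Its projection would then separate $\bar z$ from $g\bar z$, contrary to induction. König's lemma, applied along an increasing sequence of finite sets exhausting $A$, now gives the lift.

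Lemma 5.3 therefore applies, and the section it provides is homogeneous.

To prove $(\dagger)$, extend $q$ to a homogeneous section $\sigma$. Extend $\bar x$ to a tuple $\bar x'$ with $q\subseteq\sigma{\restriction}\bar x'$, and extend $\bar y$ to $\bar y'\cong\bar x'$. Homogeneity gives $q'\subseteq\sigma{\restriction}\bar y'$ with $(\bar y,q')\in U$. Both $q$ and $q'$ are contained in $\sigma$, so they are compatible. ∎

Let $M$ be the model obtained from this block in Section 3. In $M$, call a set *supported* if it is ordinal definable from a finite tuple of atoms. Call it *isolated* if it is ordinal discernible from every other set.

**Lemma 6.2.** *The following hold in $M$.*

1. *The structure on $A$ is OD, and isomorphic tuples of atoms belong to the same OD sets.*
2. *Every set is supported or isolated.*
3. *For every supported $z$ there is a least finite $F\subseteq A$ such that $z$ is ordinal definable from an enumeration of $F$. We denote it by $\mathrm{supp}(z)$.*

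*Proof.* Since $\mathcal O$ is OD in $M$, every invariant set from any stage is OD in $M$. Conversely, by Lemma 3.4(3) with $i=0$, every OD relation on $X$ has an invariant name, and so is invariant at some stage. Relations on $A$ pull back to relations on $X$. Thus Lemma 6.1 gives statement 1.

By Lemma 3.4, any set $z$ is $\Phi(g_1)$ for an OD function $\Phi$ on $X$. The relation $\Phi(u)=\Phi(v)$ is treated at some labeling stage. Let $c$ be the class of $g_1$.

If $c\in W$ at that stage, then $z$ is isolated, because the generic labeling is an OD injection of $W$ into $2^\omega$. Otherwise $c\in R(\bar x)$ for some tuple $\bar x$ and some invariant $R$ whose values are finite sets of classes. A later choosing stage makes an enumeration of $R(\bar x)$ ordinal definable in $M$ from $\bar x$. So $c$, and hence $z$, is supported. This proves 2.

By 1, the automorphism group $\mathcal G$ of the structure on $A$ acts on the supported sets by $g\Phi(\bar x)=\Phi(g\bar x)$, for OD functions $\Phi$. If $z$ is ordinal definable from an enumeration of $F$, then $\mathcal G_F$ fixes $z$. Conversely, if $\mathcal G_F$ fixes $z=\Phi(\bar x)$, then $z$ is the common value of $\Phi$ on the tuples isomorphic to $\bar x$ over $F$. It is therefore ordinal definable from an enumeration of $F$. By Lemma 5.1, the sets $F$ in question are closed under intersection, which proves 3. ∎

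**Theorem 6.3.** *For $\mathfrak A=(\mathbb Q,<)$, the model $M$ satisfies ZFC + LO + ¬LM.*

*Proof.* Distinct atoms are not ordinal discernible, so LM fails.

Put the isolated sets first, ordered by $\prec$. Any other set $z$ is determined by two data: the increasing enumeration $\bar x$ of $\mathrm{supp}(z)$, and the position of $z$ in the canonical well-order of $\mathrm{OD}(\bar x)$. Order these sets lexicographically by these data, using the order of the atoms. This linearly orders the universe by a definition with an ordinal parameter, and the parameter can be removed. ∎

**Theorem 6.4.** *For $\mathfrak A=\mathfrak B$, the model $M$ satisfies ZFC + EL, but its countable OD set $A$ has no OD linear order. In particular, LO fails.*

*Proof.* There are atoms $a,b,c$ such that $(a,b)$, $(b,c)$ and $(c,a)$ are the distinguished enumerations of the three pairs. These ordered pairs are isomorphic. An OD relation therefore contains all of them or none of them, and so cannot linearly order $A$.

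Let $x$ be a nonempty finite set. If it has isolated members, choose the $\prec$-least of them. Otherwise all its members are supported. Let $\bar a$ be the distinguished enumeration of $\bigcup_{z\in x}\mathrm{supp}(z)$. Then $x\subseteq\mathrm{OD}(\bar a)$, and we choose its least member in the canonical well-order. Removing the ordinal parameter gives a definable choice function on the nonempty finite sets. Theorem 2.1 yields EL. ∎

This completes the proof of Theorem 1.1. Unlike the model of Theorem 4.3, the last two models have a well-order of the universe definable from the real $g_1$. We have not settled whether their separations can also be made to survive parameters.

**Question 6.5.** Is ZFC + EL consistent with the absence of any linear order of the universe definable from parameters? Is ZFC + LO consistent with the failure of LM relative to every parameter?
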